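\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\VV{{\mathbb V}}
\def\fP{{\mathfrak P}}
\def\cS{{\mathcal S}}
\def\Y{{\textup{\textsf{Y}}}}
\def\Col{\operatorname{Col}}
\def\het{\operatorname{ht}}
\def\B{{\mathrm B}}
\def\cd#1{\textup{CD}$_{#1}$}
\let\la=\langle
\let\ra=\rangle
\let\phi=\varphi

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Polyhedral $K$-groups in Cox coordinates]
{Higher polyhedral $K$-groups in Cox coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruns and Gubeladze proved that the polyhedral versions of Quillen's and
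Volodin's $K$-theories agree for $\Col$-divisible lattice polytopes. We give a
short, self-contained proof. In Cox coordinates their hypothesis becomes a
statement on divisibility of monomials, which turns the stable group of
elementary automorphisms into a group of block triangular matrices. The space
associated with Volodin's theory is then seen to be acyclic by covering it with
classifying spaces of acyclic groups. The matrix model also shows that the
polyhedral $K$-groups of these polytopes are finite sums of ordinary ones.
\end{abstract}

\maketitle

\section{Introduction}\label{INTR}

In \cite{BrG1,BrG2} Bruns and Gubeladze built a $K$-theory on the elementary
automorphisms of the algebra of a lattice polytope $P$ over a ring $R$. If $P$
is balanced, there are three candidates for the higher groups. One comes from
Quillen's $+$ construction, and two come from Volodin's construction, applied to
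rigid and to $\Y$-rigid systems of column vectors. The main theorem of
\cite{BrG2}, Theorem 8.12, says that for $\Col$-divisible $P$ and every $R$
$$
K_q^{\mathrm Q}(R,P)\cong K_q^{\mathrm V}(R,P)^\Y=K_q^{\mathrm V}(R,P),
\qquad q\ge2.
$$

The original proof carries Suslin's argument for the unit simplex \cite{Su}
over to column vectors. It relies on the polytopal Steinberg group and the
theorem on its universality from \cite{BrG1}, on a structure theory of rigid
systems, and on normal forms in triangular groups. It continues with a
homological induction over subdivided graphs, a case analysis of
$\Col$-divisibility under doubling, and a surgery on graphs. The proof below
needs none of these. Its steps are as follows.

(a) When column vectors are written as quotients of monomials, the first axiom
of $\Col$-divisibility says that certain monomials are totally ordered by
divisibility. The maximal ones form a basis in which every elementary
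automorphism is an elementary matrix. Rigid systems become finite partial
orders, and the equality of the two Volodin theories amounts to extending a
partial order to a linear one.

(b) If the points of a finite poset are replaced by copies of $\QQ$, its
unitriangular group becomes acyclic. The replacement commutes with
intersections, so the acyclicity of the union of the classifying spaces of the
triangular groups follows at once.

(c) One explicit homotopy shows both that Volodin's complex is simple and that
the group acts trivially on its homology. The theorem then follows from the
comparison theorem for spectral sequences.

As a supplement we prove that $K_q^{\mathrm Q}(R,P)$ is a sum of at most
$\dim P$ copies of $K_q(R)$. Such a splitting was expected in \cite{BrG2} and
conjectured in \cite{BrG3}. It was known for polygons, in part only over rings
with many units \cite[Theorem 9.2]{BrG2}, and for a series of $3$-polytopes
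\cite{Po}.

Several ingredients are borrowed. The description of roots by monomials is
Cox's \cite[\S4]{Cox}. The closest predecessor of (a) is the embedding of the
column vectors into those of a unit simplex \cite[Proposition 8.5]{BrG2}, and a
matrix model was anticipated in \cite{BrG3}. The strategy of proving acyclicity
and simplicity is Suslin's, as is the homotopy in (c). The conjugation and
K\"unneth argument in (b) is a form of those of Suslin \cite{Su} and Quillen
\cite{Qu}. Unitriangular groups over $\QQ$ go back to McLain \cite{McL}, and
acyclic groups of this kind appear in the work of Berrick \cite{Be}. We prove
all that we need of this material; only textbook algebraic topology is quoted.
The auxiliary acyclicity theorem \cite[Theorem 7.5]{BrG2} is stated there for
all balanced polytopes. We recover it only for $\Col$-divisible ones, the case
that enters the main theorem.

Section \ref{DEFS} collects the definitions. Steps (a), (b), (c) occupy
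Sections \ref{MATRIX}, \ref{ACYCL}, \ref{COINC}, and Section \ref{COMP}
contains the supplement. Throughout, $R$ is a commutative ring, and homology
has integral coefficients unless others are named.

\section{Polytopes and their $K$-groups}\label{DEFS}

All notions in this section are those of \cite{BrG1,BrG2}.

\subsection{Column vectors}

Let $P\subset\RR^n$ be an $n$-dimensional lattice polytope such that
$L_P=P\cap\ZZ^n$ generates $\ZZ^n$ affinely. For a facet $F$ let
$\het_F(z)=\la F,z\ra-b_F$ be the affine function that vanishes on $F$, is
nonnegative on $P$, and maps $\ZZ^n$ onto $\ZZ$; here $\la F,-\ra$ is its
linear part.

A nonzero $v\in\ZZ^n$ is a \emph{column vector} with \emph{base facet} $F=F_v$
if $z+v\in P$ for all $z\in L_P\setminus F$. These vectors form a finite set
$\Col(P)$, which we assume nonempty. For $u,v\in\Col(P)$ the \emph{product}
$u*v$ \emph{exists} if $u+v\ne0$ and $z+u\notin F_v$ for all
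$z\in L_P\setminus F_u$. Its value is $u+v$. The following criteria are from
\cite[\S3]{BrG1}.

\begin{lemma}\label{crit}
\textup{(a)} A vector $v\in\ZZ^n$ is a column vector with base facet $F$ if and
only if $\la F,v\ra=-1$ and $\la G,v\ra\ge0$ for all facets $G\ne F$.

\textup{(b)} The product $u*v$ exists if and only if $u+v\ne0$ and
$\la F_v,u\ra>0$. It is then a column vector with base facet $F_u$.
\end{lemma}

\begin{proof}
In both parts sufficiency is clear. Let $v$ have base facet $F$. Every facet
$G\ne F$ has a vertex outside $F$, so $\la G,v\ra\ge0$. Repeated addition of
$v$ takes every point of $L_P$ to $F$. Hence all values of $\het_F$ on $L_P$
are nonnegative multiples of $-\la F,v\ra$, and $\la F,v\ra=-1$. If $u*v$
exists, then $u+v$ is a column vector with base facet $F_u$ by definition. Now
(a) gives $F_v\ne F_u$ and $\la F_v,u+v\ra\ge0$, that is, $\la F_v,u\ra\ge1$.
\end{proof}

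\begin{definition}
$P$ is \emph{balanced} if $\la F_u,v\ra\le1$ for all $u,v\in\Col(P)$. A
balanced polytope is \emph{$\Col$-divisible} if the following hold in
$\Col(P)$:
\begin{itemize}
\item[(\cd1)] whenever $a\ne b$ and both $a*c$ and $b*c$ exist, there is $d$
with $a=d*b$ or $b=d*a$;
\item[(\cd2)] whenever $a*b=c*d$ with $a\ne c$, there is $t$ with $a*t=c$,
$t*d=b$, or with $c*t=a$, $t*b=d$.
\end{itemize}
\end{definition}

\subsection{The stable group}

Identify $z\in L_P$ with $(z,1)\in\ZZ^{n+1}$ and $v\in\Col(P)$ with $(v,0)$.
The algebra $R[P]$ is the subalgebra of the group ring $R[\ZZ^{n+1}]$ generated
by $L_P$. For $\lambda\in R$ its \emph{elementary automorphism} $e_v^\lambda$
sends $z\in L_P$ to $(1+\lambda v)^{\het_{F_v}(z)}z$.

In suitable lattice coordinates, the \emph{double} of $P$ along a facet $F$ is
\begin{equation}\label{double}
\{(z,t)\in P\times\RR:\ 0\le t\le\het_F(z)\}.
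\end{equation}
It contains $P=P\times0$ as a facet. Column vectors and elementary
automorphisms of $P$ extend to it, as will be visible in Subsection \ref{COX}.
A \emph{doubling spectrum} is a chain $\fP=(P=P_0\subset P_1\subset\cdots)$ in
which each polytope is the double of its predecessor along a base facet, and in
which, for all $l$ and $v\in\Col(P_l)$, some $P_{l'}$ with $l'\ge l$ is doubled
along the base facet of $v$. We fix any such spectrum and put
$\Col(\fP)=\bigcup\Col(P_l)$ and $R[\fP]=\bigcup R[P_l]$. The automorphisms
$e_v^\lambda$ of $R[\fP]$, for $v\in\Col(\fP)$ and $\lambda\in R$, generate the
group $\EE(R,P)$.

\subsection{The three theories}

A long product $v_1*\dots*v_m$ exists if all $v_r*v_{r+1}$ exist and no sum
$v_r+\dots+v_s$ vanishes. For a finite set $V\subset\Col(\fP)$ let $[V]$ be the
set of long products of its elements, and $\la V\ra$ its closure under $*$. The
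system $V$ is \emph{rigid} if
\begin{itemize}
\item[(i)] $[V]$ contains no pair $v,-v$;
\item[(ii)] $[V]=\la V\ra$;
\item[(iii)] $([V],*)$ is isomorphic to the set of nonempty directed paths of a
finite directed graph under concatenation, where paths with the same initial
and terminal points are identified.
\end{itemize}
The graph must have no isolated vertices, no loops, and no edge whose ends are
joined by another directed path. If it can be chosen with at most one edge
entering each vertex, then $V$ is \emph{$\Y$-rigid}. The subgroup generated by
the $e_v^\lambda$, $v\in V$, $\lambda\in R$, is called \emph{triangular} or
\emph{$\Y$-triangular} accordingly.

The $d$-simplices of the simplicial set $\VV$ are the tuples $(g_0,\dots,g_d)$
of elements of $\EE(R,P)$ for which all $g_rg_s^{-1}$ lie in one triangular
group. Faces omit an entry and degeneracies repeat one. The $\Y$-triangular
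groups define $\VV^\Y\subset\VV$ in the same way. For $q\ge2$ one sets
\begin{gather*}
K_q^{\mathrm V}(R,P)=\pi_{q-1}(\VV),\qquad
K_q^{\mathrm V}(R,P)^\Y=\pi_{q-1}(\VV^\Y),\\
K_q^{\mathrm Q}(R,P)=\pi_q(\B\EE(R,P)^+).
\end{gather*}
The $+$ construction is taken with respect to the whole group, which is perfect
(see \eqref{comm} below).

\section{The matrix model}\label{MATRIX}

\subsection{Cox coordinates}\label{COX}

Take a variable $x_F$ for each facet $F$ of $P$. The homomorphism
$$
(z,d)\mapsto\prod_F x_F^{\la F,z\ra-db_F}
$$
embeds $\ZZ^{n+1}$ in the group of Laurent monomials. Thus a point $z\in L_P$
becomes the monomial $\prod x_F^{\het_F(z)}$, and a vector $v\in\ZZ^n$ becomes
the Laurent monomial $\prod x_F^{\la F,v\ra}$. The \emph{degree} of a Laurent
monomial is its class modulo these vectors. The word \emph{monomial} alone
implies nonnegative exponents. As $P$ is bounded, $1$ is the only monomial of
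degree $0$. So Lemma \ref{crit} reads as follows.
\begin{itemize}
\item[(C1)] The column vectors are the quotients $m/y$, where $y$ is a variable
and $m\ne y$ is a monomial of the same degree. Automatically $y\nmid m$. We
call $y$ the \emph{base} of $m/y$, and a \emph{base variable}.
\item[(C2)] The product $u*v$ exists if and only if $uv\ne1$ and the base of
$v$ has positive exponent in $u$. Then $u*v=uv$, and it has the same base as
$u$.
\end{itemize}

The facets of the double \eqref{double} have the height functions $\het_G(z)$
for $G\ne F$, $\het_F(z)-t$, and $t$. Give them the variables $x_G$, $x_F$, and
a new variable $x'$. Then points and vectors of $P$ keep their monomials, and
the new lattice direction is $x'/x_F$. Hence doubling just adjoins to the
graded set of variables a \emph{copy} $x'$ of $x_F$, of the same degree.

Let $\cS$ be the polynomial ring over $R$ in the variables of all the $P_l$.
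Then $R[\fP]\subset\cS$, and (C1), (C2) describe $\Col(\fP)$. Copies of copies
are also called copies. Let $\pi$ be the degree preserving substitution that
replaces each copy by its original among the variables of $P$. A variable that
is the only monomial of its degree remains so when other variables are copied,
and is therefore never copied itself. On the other hand, every base variable is
copied infinitely often, by the definition of a spectrum. So the base variables
of $\fP$ are those of $P$ together with their infinitely many copies.

\subsection{The index set}

From now on $P$ satisfies (\cd1). Call a monomial in the variables of $P$
\emph{admissible} if it has the degree of a variable. By (C1) there are only
finitely many admissible monomials.

\begin{lemma}\label{chain}
The admissible multiples of a base variable $y$ of $P$ are totally ordered by
divisibility.
\end{lemma}

\begin{proof}
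Let $m\ne m'$ be two of them, with the degrees of the variables $x$ and $x'$.
We may assume $m,m'\ne y$. Then neither is a variable, so $a=m/x$ and $b=m'/x'$
are distinct column vectors. Choose $c\in\Col(P)$ with base $y$. The
denominator of $c$ is $y$, so $ac\ne1$ and $bc\ne1$. By (C2) both $a*c$ and
$b*c$ exist, and (\cd1) gives, say, $a=d*b$. By (C2) again, $d=m''/x$ with
$x'\mid m''$. Hence $m=(m''/x')\,m'$.
\end{proof}

Let $I_0$ be the set of admissible monomials that properly divide no admissible
monomial, and let $I$ be the set of monomials $i\in\cS$ with $\pi(i)\in I_0$.

\begin{lemma}\label{index}
\textup{(a)} A monomial with the degree of a member of $I$ belongs to $I$.

\textup{(b)} Every base variable $y$ divides exactly one member $\hat y$ of
$I$.

\textup{(c)} No member of $I$ is divisible by a product of two base variables,
equal or not.
\end{lemma}

\begin{proof}
Consider first $I_0$ and the variables of $P$. Whether a monomial has an
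admissible proper multiple depends only on its degree, which gives (a). Part
(b) follows from Lemma \ref{chain} and finiteness. For (c), suppose that $yy'$
divides $m\in I_0$, and let $c\in\Col(P)$ have base $y'$. By (a), $mc$ is a
second member of $I_0$ divisible by $y$, contrary to (b).

Thus a member of $I_0$ has at most one base factor, and $I$ arises from $I_0$
by letting that factor run through itself and its copies. All three properties
pass to $I$.
\end{proof}

For $i,j\in I$ write $i\preceq j$ if $i=j$ or $j/i\in\Col(\fP)$. For any
preordered set $(I,\preceq)$, the \emph{class} of $i$ consists of the $j$ with
$i\preceq j\preceq i$. We denote by $E_I$ the group of $I\times I$ matrices
generated by
$$
e_{ij}^\lambda=1+\lambda\varepsilon_{ij},\qquad
i\preceq j,\ i\ne j,\ \lambda\in R,
$$
where the $\varepsilon_{ij}$ are the matrix units. By transitivity, $g_{ij}=0$
for $g\in E_I$ unless $i\preceq j$.

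\begin{proposition}\label{model}
\textup{(a)} The relation $\preceq$ is a preorder, and $(i,j)\mapsto j/i$ is a
bijection from the pairs $i\preceq j$, $i\ne j$, onto $\Col(\fP)$. The product
$(j/i)*(l/k)$ exists if and only if $j=k$ and $i\ne l$.

\textup{(b)} Every class meets $I_0$. Moreover,
\begin{equation}\label{stable}
\text{if $i\preceq j$ for some $j\ne i$, then the class of $i$ is infinite.}
\end{equation}

\textup{(c)} There is an isomorphism $\EE(R,P)\cong E_I$ sending
$e_{j/i}^\lambda$ to $e_{ij}^{-\lambda}$.

\textup{(d)} If \textup{(\cd2)} holds, then elements of $I$ with a common upper
bound are comparable.
\end{proposition}

\begin{proof}
(a) Let $v$ be a column vector with base $y$. If $v=j/i$, then $y\mid i$, so
$i=\hat y$ and $j=\hat yv$. Conversely, $\hat yv\in I$ by Lemma \ref{index}(a).
This gives the bijection. If $y$ is the base of $l/k$, then $k$ is the only
member of $I$ that $y$ divides. So $y$ has positive exponent in $j/i$ exactly
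when $j=k$. Now (C2) yields the product rule, and with it transitivity.

(b) If $i$ has no base factor, then $i\in I_0$ and no column vector has the
form $j/i$. Otherwise the infinitely many $i'$ with $\pi(i')=\pi(i)$ form part
of one class, since their quotients are quotients of variables of equal degree.
One of them is $\pi(i)\in I_0$.

(c) For a column vector $v=m/y$ let $\tilde e_v^\lambda$ be the automorphism
$y\mapsto y+\lambda m$ of $\cS$ that fixes the other variables. These
automorphisms generate a group $\tilde E$. Each $g\in\tilde E$ fixes all
non-base variables and all but finitely many base variables.

On $R[\fP]$ the automorphism $\tilde e_v^\lambda$ restricts to $e_v^\lambda$.
If $v=j/i$, then by Lemma \ref{index} it sends $i$ to $i+\lambda j$ and fixes
the other members of $I$. So we have surjective homomorphisms
$$
\EE(R,P)\longleftarrow\tilde E\longrightarrow E_I,
$$
the second sending $g$ to the matrix whose $i$th row lists the coefficients of
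$g^{-1}(i)$. It remains to see that both are injective. We use that monomials
are not zero divisors in $\cS$. Let $y$ be a base variable.

If $g$ fixes $I$ pointwise, it fixes $\hat y$ and the monomial $\hat y/y$,
which has no base factor. So $g(y)=y$.

If $g$ fixes $R[\fP]$ pointwise, choose a variable $y'\ne y$ of the same degree
with $g(y')=y'$. In some $P_l$ that has both variables, take a lattice point
outside the facet of $y'$. Its monomial has the form $y'\mu$. Since $y/y'$ is a
column vector with base $y'$, the monomial $y\mu$ is also a lattice point of
$P_l$. Thus $g$ fixes $y'\mu$ and $y\mu$, hence $\mu$, and hence $y$.

(d) Let $i,j\preceq k$. By (b) we may assume that $i,j,k$ are distinct members
of $I_0$. Their common degree is that of a variable $r$ of $P$. Then $r\in I_0$,
and $r\preceq i,j,k$ by (C1). If $r$ is one of $i,j,k$, we are done. Otherwise
$(i/r)*(k/i)=(j/r)*(k/j)$ in $\Col(P)$, and (\cd2) says that $j/i$ or $i/j$ is
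a column vector.
\end{proof}

\subsection{Triangular subgroups}

We identify $\EE(R,P)$ with $E_I$, and column vectors with pairs $(i,j)$. By an
\emph{order in $I$} we mean a transitive, irreflexive set $\sigma$ of pairs
$(i,j)$ with $i\preceq j$. Let $T(\sigma)$ be the group of matrices
$1+\sum_{(i,j)\in\sigma}\lambda_{ij}\varepsilon_{ij}$, where the sum is finite.
By row reduction it is generated by the $e_{ij}^\lambda$ with
$(i,j)\in\sigma$. Evidently $T(\sigma)\cap T(\tau)=T(\sigma\cap\tau)$.

\begin{lemma}\label{triang}
\textup{(a)} Every triangular group lies in $T(\sigma)$ for a finite order
$\sigma$ in $I$.

\textup{(b)} Every nonempty finite order $\sigma$ in $I$ is rigid. If
\textup{(\cd2)} holds, it is contained in a $\Y$-rigid one.
\end{lemma}

\begin{proof}
(a) Suppose the pairs of a rigid system $V$ contain a directed cycle, and let
$v_1,\dots,v_m$ be a shortest one. Then $v_1*\dots*v_{m-1}$ exists and is
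opposite to $v_m$, which is forbidden. So the transitive closure of $V$ is a
finite order in $I$.

(b) By Proposition \ref{model}(a), $[\sigma]=\la\sigma\ra=\sigma$, there are no
opposite pairs, and the product is concatenation. The Hasse diagram of $\sigma$
is a graph as required for rigidity.

Let $J$ be the finite set of elements occurring in $\sigma$. Add to $\sigma$
all pairs $(i,j)$ from $J$ with $i\preceq j$ and $j\not\preceq i$. A directed
cycle in the resulting relation would stay in one class, and so would lie in
$\sigma$. Hence there is none, and the relation extends to a linear order $<$
on $J$. Put
$$
\tau=\{(i,j):\ i<j,\ i\preceq j\}\supset\sigma.
$$
Suppose $(i,k),(j,k)\in\tau$ with $i<j$. By Proposition \ref{model}(d), $i$ and
$j$ are comparable under $\preceq$, and the choice of $<$ forces $i\preceq j$.
So $(i,j)\in\tau$, and $(i,k)$ is not an edge of the Hasse diagram of $\tau$.
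Thus at most one edge enters $k$.
\end{proof}

Consequently $\VV$ is the simplicial set defined by the groups $T(\sigma)$, and
under (\cd2) we have $\VV^\Y=\VV$.

\section{Acyclicity of $X$}\label{ACYCL}

In this section and the next, up to Theorem \ref{main}, $I$ may be any
preordered set satisfying \eqref{stable}. Put $E=E_I$ and
$$
X=\bigcup_\sigma\B T(\sigma)\subset\B E,
$$
where $\sigma$ runs through the finite orders in $I$ and $\B$ denotes the
nerve. By passage to directed unions, $X$ also contains $\B T(\sigma)$ for
infinite $\sigma$.

For a poset $\Lambda$ we write $T(\Lambda)$ for the group of finite sums
$1+\sum_{a<b}\lambda_{ab}\varepsilon_{ab}$. An \emph{inflation} of a finite
poset is obtained by replacing every non-maximal element, and possibly some
maximal ones, by a copy of the ordered set $\QQ$. Points from different blocks
compare as the elements that the blocks replace.

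\begin{lemma}\label{infl}
If $\Lambda$ is an inflation, then the group $T(\Lambda)$ is acyclic.
\end{lemma}

\begin{proof}
Let $q\ge1$, and assume that the groups of all inflations have no homology in
degrees $1,\dots,q-1$. It suffices to show that
$H_q(T(S))\to H_q(T(\Lambda))$ is zero for each finite $S\subset\Lambda$. We do
so by induction on $\#S$, the case $S=\emptyset$ being trivial.

Let $Z$ be the set of maximal elements of $S$, and put $A=S\setminus Z$. Each
$a\in A$ lies in a copy of $\QQ$. In this copy take an interval
$U_a=(a,a+\eta)$, where $\eta>0$ is smaller than the distance between any two
points of $S$ in the same copy. Then
$$
\Lambda'=Z\cup\bigcup_{a\in A}U_a
$$
is an inflation of $S$. The groups $T(S)$ and $T(\Lambda')$ commute. Indeed,
$S\cap\Lambda'=Z$ consists of maximal elements of both posets, so that
$(g-1)(h-1)=(h-1)(g-1)=0$ for $g\in T(S)$ and $h\in T(\Lambda')$.

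Choose points $a'\in U_a$, and let $A'$ be the set of these. The order
embedding that sends $a$ to $a'$ and fixes $Z$ induces a homomorphism
$\phi:T(S)\to T(\Lambda')$. Let $\rho:T(S)\to T(A)\subset T(S)$ be the
retraction that erases the off-diagonal entries in the columns of $Z$. Write
$g\in T(S)$ as
$\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ with
respect to $A,Z$. With respect to $A,A',Z$ one has
\begin{equation}\label{conj}
\underbrace{\begin{pmatrix}\alpha&0&\beta\\0&\alpha&\beta\\0&0&1\end{pmatrix}}
_{g\,\phi(g)}
\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix}
=
\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix}
\underbrace{\begin{pmatrix}\alpha&0&0\\0&\alpha&\beta\\0&0&1\end{pmatrix}}
_{\rho(g)\,\phi(g)}.
\end{equation}
The constant matrix lies in $T(\Lambda)$ because $a<a'$. So the homomorphisms
$g\mapsto g\phi(g)$ and $g\mapsto\rho(g)\phi(g)$ from $T(S)$ to $T(\Lambda)$
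are conjugate, and they induce the same map on homology.

Both factor through $T(S)\times T(\Lambda')$. By the assumption on inflations
and the K\"unneth formula,
$$
H_q(T(S)\times T(\Lambda'))=H_q(T(S))\oplus H_q(T(\Lambda')).
$$
For $\xi\in H_q(T(S))$ we therefore get
$\xi+\phi_*\xi=\rho_*\xi+\phi_*\xi$ in $H_q(T(\Lambda))$. So $\xi$ has the same
image as $\rho_*\xi$. The latter comes from $T(A)$, and $\#A<\#S$, so its image
is zero.
\end{proof}

\begin{proposition}\label{acycl}
$X$ is acyclic.
\end{proposition}

\begin{proof}
Fix a finite set $J\subset I$. For $j\in J$ choose pairwise disjoint subsets
$Q_j\ni j$ of the class of $j$: countably infinite and ordered like $\QQ$ if
the class is infinite, and $Q_j=\{j\}$ otherwise. For an order $\sigma$ in $J$
let $\hat\sigma$ be the union of the orders of the $Q_j$ and of the sets
$Q_i\times Q_j$, $(i,j)\in\sigma$. This is an order in $I$ containing $\sigma$.
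By \eqref{stable} it makes $\bigcup Q_j$ an inflation of $(J,\sigma)$.
Furthermore
$$
\B T(\hat\sigma)\cap\B T(\hat\tau)=\B T(\widehat{\sigma\cap\tau}).
$$
So the spaces $\B T(\hat\sigma)$ form a finite family of acyclic subcomplexes
of $X$, closed under intersection. Their union is acyclic by the
Mayer--Vietoris sequence. Every finite subcomplex of $X$ lies in such a union.
\end{proof}

\section{The coincidence of the three theories}\label{COINC}

Let $\VV$ be Volodin's simplicial set for the subgroups $T(\sigma)\subset E$,
with $\sigma$ finite. It is connected because they generate $E$. The group $E$
acts freely on $\VV$ from the right, with quotient map
$$
p:\VV\to X,\qquad
(g_0,\dots,g_d)\mapsto(g_0g_1^{-1},\dots,g_{d-1}g_d^{-1}).
$$
This is the restriction to $X$ of the universal covering of $\B E$. Hence $\VV$
is the homotopy fiber of $X\to\B E$, and $\pi_1(\B E)=E$ acts on $H_*(\VV)$ by
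deck transformations.

Let $i\preceq j$, $i\ne j$. By \eqref{stable} there are infinitely many
$k\ne i,j$ in the class of $i$, and for each of them
\begin{equation}\label{comm}
e_{ij}^\lambda=[e_{ik}^\lambda,e_{kj}^1]
\qquad\text{in }T(\{(i,k),(k,j),(i,j)\}).
\end{equation}
In particular, $E$ is perfect. Recall that a connected space is \emph{simple}
if $\pi_1$ acts trivially on $\pi_q$ for all $q\ge1$.

\begin{lemma}\label{simple}
$\VV$ is simple, and $E$ acts trivially on $H_*(\VV)$.
\end{lemma}

\begin{proof}
Let $K\subset\VV$ be a finite connected subcomplex containing the vertex $1$.
During a homotopy from $p|_K$ to itself this vertex traces a loop in $X$. The
classes of such loops form a subgroup $\Gamma\subset\pi_1(X)$. We claim that
$\Gamma=\pi_1(X)$.

The group $\pi_1(X)$ is generated by the images of the $T(\sigma)$, hence by
the loops of the $e_{ij}^\lambda$. Given $i$ and $j$, choose a finite set
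$J\ni i,j$ such that each vertex of $K$ differs from $1$ only in $J\times J$,
and each simplex of $K$ is defined by an order in $J$. Take $k\notin J$ in the
class of $i$. By \eqref{comm} it suffices to show that $\Gamma$ contains the
loops of $h=e_{ik}^\lambda$ and $h=e_{kj}^1$.

Let $(g_0,\dots,g_d)$ be a simplex of $K$, with all $g_r\in T(\sigma)g_0$ for
an order $\sigma$ in $J$. In the two cases $g_rhg_r^{-1}$ equals
$$
1+\lambda\sum_{a\in J}(g_r)_{ai}\,\varepsilon_{ak}
\qquad\text{and}\qquad
1+\sum_{b\in J}(g_r^{-1})_{jb}\,\varepsilon_{kb},
$$
respectively. So it lies in $T(\sigma')$, where $\sigma'$ is the order
$$
\sigma\cup\{(a,k):a\in J,\ a\preceq k\},\qquad\text{respectively}\qquad
\sigma\cup\{(k,b):b\in J,\ k\preceq b\}.
$$
Thus all $g_r$ and all $g_rh=(g_rhg_r^{-1})g_r$ lie in the one coset
$T(\sigma')g_0$. The tuples $(g_0,\dots,g_s,g_{s+1}h,\dots,g_dh)$ therefore
define a homotopy in $\VV$ from the inclusion of $K$ to its translate by $h$.
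Composing with $p$ gives a homotopy from $p|_K$ to itself that traces the loop
of $h$ or its inverse. This proves the claim.

Every sphere and every cycle in $\VV$ lies in some $K$. By the claim,
$\pi_1(X)$ acts trivially on $p_*\pi_q(\VV)$ for $q\ge1$. As $p_*$ is
injective, $\VV$ is simple. Next, for $g\in E$ take a path from $1$ to $g$ in
$\VV$, and a homotopy from $p|_K$ to itself that traces the class of its image.
Since $K$ is connected, the lift of this homotopy joins the inclusion of $K$ to
its translate by $g$. So $g$ acts trivially on homology.
\end{proof}

We need two standard theorems.
\begin{itemize}
\item[(Z)] Consider a map between fibrations with connected bases and fibers,
in which the fundamental groups of the bases act trivially on the homology of
the fibers. If both total spaces are acyclic and the map of bases is a homology
isomorphism, then so is the map of fibers. This is a case of Zeeman's
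comparison theorem \cite[Theorem XI.11.1]{ML}.
\item[(W)] A homology isomorphism between simple spaces of CW type is a
homotopy equivalence \cite[Proposition 4.74]{Ha}.
\end{itemize}

\begin{proposition}\label{loop}
$\VV$ is homotopy equivalent to $\Omega(\B E^+)$.
\end{proposition}

\begin{proof}
The space $X$ is acyclic and $\B E^+$ is simply connected, so the composite
$X\to\B E\to\B E^+$ is null-homotopic by obstruction theory. A null-homotopy
gives a map from the homotopy fibration $\VV\to X\to\B E$ to the path fibration
of $\B E^+$, covering the homology isomorphism $\B E\to\B E^+$. By Proposition
\ref{acycl}, Lemma \ref{simple} and (Z), the map $\VV\to\Omega(\B E^+)$ is a
homology isomorphism. Its source is simple by Lemma \ref{simple}, and its
target is a connected loop space. Apply (W).
\end{proof}

\begin{theorem}\label{main}
For every commutative ring $R$ and every $\Col$-divisible polytope $P$,
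$$
K_q^{\mathrm Q}(R,P)\cong K_q^{\mathrm V}(R,P)^\Y=K_q^{\mathrm V}(R,P),
\qquad q\ge2.
$$
\end{theorem}

\begin{proof}
By Proposition \ref{model}, $\EE(R,P)=E_I$ for a preordered set satisfying
\eqref{stable}. By Lemma \ref{triang}, both Volodin simplicial sets of $P$
equal the simplicial set $\VV$ of this section. Proposition \ref{loop} gives
$\pi_{q-1}(\VV)\cong\pi_q(\B E_I^+)$.
\end{proof}

\begin{remark}
Axiom (\cd2) was used only for the equality $\VV^\Y=\VV$. The isomorphism
$K_q^{\mathrm Q}(R,P)\cong K_q^{\mathrm V}(R,P)$ holds under (\cd1) alone.
\end{remark}

\section{Computation of the groups}\label{COMP}

This section is a supplement to Theorem \ref{main} and plays no part in its
proof. The first lemma is the version for elementary groups of a result of
Quillen \cite{Qu}.

\begin{lemma}\label{affine}
Let $C$ be a countably infinite set and $Z$ a set disjoint from it. Let $G$ be
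the group of matrices
$\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$, where
$\alpha$ lies in the elementary group $E_C\cong\mathrm E(R)$ and $\beta$ is a
$C\times Z$ matrix with finitely many nonzero entries. Then $E_C\to G$ is a
homology isomorphism.
\end{lemma}

\begin{proof}
Let $\rho:G\to E_C\subset G$ be the retraction that erases $\beta$. It suffices
to show that $\rho_*$ is the identity on $H_q(G)$ with coefficients in any
field. We use induction on $q$. For $D\subset C$ let $G_D\subset G$ be defined
like $G$, with $D$ in place of $C$.

A given class comes from some $G_A$ with $A$ finite. Split $C$ into infinite
sets $D\supset A$ and $D'$, and let $\xi\in H_q(G_D)$ be the image of the class
of $G_A$. A bijection $D\to D'$ induces $\phi:G_D\to G_{D'}$. The groups $G_D$
and $G_{D'}$ commute, so multiplication is a homomorphism
$\mu:G_D\times G_{D'}\to G$. Identity \eqref{conj}, applied on $G_A$, gives
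$$
\mu_*\bigl((1-\rho_*)\otimes\phi_*\bigr)\Delta_*\xi=0,
$$
where $\Delta$ is the diagonal of $G_D$. Now
$\Delta_*\xi=\xi\otimes1+\sum\xi'\otimes\xi''$ with all $\xi'$ of degree less
than $q$. As $G_D\cong G$ compatibly with $\rho$, the induction hypothesis
gives $\rho_*\xi'=\xi'$. Hence $\xi=\rho_*\xi$ in $H_q(G)$.
\end{proof}

Let $c(P)$ be the number of different degrees of base variables. Equivalently,
it counts the base facets of $P$ after identifying $F_v$ with $F_{-v}$ whenever
both $v$ and $-v$ are column vectors.

\begin{theorem}\label{split}
If $P$ is $\Col$-divisible, then $c(P)\le\dim P$, and for every $R$
$$
K_q^{\mathrm Q}(R,P)\cong K_q(R)^{c(P)},\qquad q\ge2.
$$
\end{theorem}

\begin{proof}
The infinite classes of $I$ consist of the monomials $\hat y$. By (C1) and
Lemma \ref{index}, $\hat y$ and $\hat y'$ lie in the same class exactly when
$\deg y=\deg y'$. So there are $c=c(P)$ infinite classes $C_1,\dots,C_c$. We
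number them so that $C_r\preceq C_s$ implies $r\le s$. For each $r$ choose a
base variable $y_r$ of $P$ with $\hat y_r\in C_r$, and $v_r\in\Col(P)$ with
base $y_r$. The exponent of $y_s$ in $v_r$ is $0$ for $s<r$ and $-1$ for $s=r$.
So the $v_r$ are linearly independent, and $c\le\dim P$.

By \eqref{stable}, no element of $I'=I\setminus C_1$ lies below $C_1$.
Therefore $E_I=G\rtimes E_{I'}$, where $G$ is the group of Lemma \ref{affine}
for $C=C_1$ and the set $Z$ of elements of $I'$ above $C_1$. By that lemma and
the Hochschild--Serre spectral sequence, $E_{C_1}\times E_{I'}\to E_I$ is a
homology isomorphism. Repeating the argument for $I'$, we find that
$\mathrm E(R)^c\to E_I$ is one. It induces a homotopy equivalence between the
simply connected $+$ constructions, and the assertion follows.
\end{proof}

For the six series (a)--(f) of balanced polygons in \cite[Theorem 3.2]{BrG2}
one reads off $c(P)=1,2,2,1,2,2$. This recovers \cite[Theorem 9.2]{BrG2}
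without any hypothesis on the units of $R$.

\end{document}
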